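\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\mathbf k}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
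\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title{\bfseries\large ALGEBRAIC INDEPENDENCE FOR $q$-DIFFERENCE EQUATIONS\\ OF ARBITRARY ORDER WITH PERIODIC PARAMETERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\in\C^*$ not be a root of unity and let $\zeta$ be a primitive $t$th root of unity. We characterize the linear $q$-difference systems over $\C(z)$, of any order, whose solutions are algebraically independent of their transforms under $z\mapsto\zeta^jz$. An exact formula reduces the transcendence degree for all $t$ to finitely many values of $t$. For a non-rational Laurent series solution $f$, we show that $f(\alpha_1z),\ldots,f(\alpha_rz)$ are algebraically independent whenever the ratios $\alpha_i/\alpha_j$ avoid an explicit finite set of torsion points of $\C^*/q^{\Z}$.
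\end{abstract}

\noindent{\footnotesize\textbf{\textit{Mathematics Subject Classification:}} Primary 12H10; Secondary 33D15, 39A13.}

\section{Introduction}

This paper studies the algebraic relations between a solution of a linear $q$-difference equation and its dilates by roots of unity. Antieau, Ovchinnikov, and Trushin settled when such relations exist for equations of order one \cite[Theorems~4.1 and~4.9]{AOT}. Here the order and the Galois group are arbitrary, and $q$ is any non-zero complex number that is not a root of unity.

The setting is the following. Consider a system
\begin{equation}\label{eq:sys}
y(qz)=A(z)\,y(z),\qquad A\in\GL_n(\C(z)),
\end{equation}
with a fundamental matrix $Y$, and let $\zeta$ be a primitive $t$th root of unity. Let $\delta(t)$ be the transcendence degree of the entries of
$$Y(z),\ Y(\zeta z),\ \ldots,\ Y(\zeta^{t-1}z)$$
over $\kk(z)$, where $\kk$ is the field of $q$-invariant functions. We attach to \eqref{eq:sys} three finite subsets of $E=\C^*/q^{\Z}$. The first consists of the poles of $A$ and $A^{-1}$. The other two consist of the Stokes directions at $0$ and at $\infty$, which are read off from the Newton polygons and their characteristic roots. Let $\Delta\subset E$ consist of $1$ and of the elements of finite order that are ratios of two points of one of these sets. We prove three results.

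\begin{enumerate}
\item Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for $\delta(t)=t\cdot\delta(1)$, for every system and every $t$. For $n=1$, it is the criterion of \cite{AOT}. For completely reducible systems, it also gives the value of $\delta(t)$.

\item Theorem~\ref{thm:allt} treats all $t$ at once. If $d$ is the order of the group generated by the $t$th roots of unity in $\Delta$, then
$$\delta(t)=\vartheta(d)+\frac td\,\bigl(\delta(d)-\vartheta(d)\bigr),$$
where $\vartheta(d)$ is the contribution of theta functions. Only finitely many $d$ occur. For a Laurent series solution, the whole ideal of relations for $t$ is generated by the dilates of the relations for $d$.

\item Theorem~\ref{thm:dilates} concerns one entry $f$ of one solution, and arbitrary dilations. Unless the minimal equation of $f$ is of theta type (Definition~\ref{def:theta}), the functions
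$$f(\alpha_1z),\ldots,f(\alpha_rz)$$
are algebraically independent over $\kk(z)$ whenever $\alpha_i/\alpha_j\notin\Delta$ for $i\ne j$. Among Laurent series, the only exceptions are the rational functions.
\end{enumerate}
The last result needs no information on the Galois group. For example, $\Delta=\{1\}$ for the Rogers--Ramanujan series, so its dilates by numbers distinct modulo $q^\Z$ are algebraically independent. When $d>1$, we do not give a closed formula for $\delta(d)$ for a non-reductive Galois group, nor for the transcendence degree of the $d$ dilates of a single series (see Remark~\ref{rem:limit}).

The work that followed \cite{AOT} deals with a parameter of infinite order. Ovchinnikov and Wibmer built the Galois theory for this case and gave a test for first-order equations \cite{OW}. Dreyfus, Hardouin, and Roques treated equations with classical Galois groups \cite{DHR}. The closest result is due to Adamczewski, Dreyfus, Hardouin, and Wibmer \cite[Section~4]{ADHW}. They show that, for a transcendental Puiseux series solution $f$, the series $f(\alpha^iz)$, $i\geqslant0$, are algebraically independent, provided that $\alpha$ and $q$ are multiplicatively independent and are not both algebraic with all conjugates of modulus one. Their proof uses the theorem of Sch\"afke and Singer \cite{SS} that a pair of compatible systems reduces to constant coefficients. That theorem is false for a root of unity, as any non-constant system with coefficients in $\C(z^t)$ may be compatible with $z\mapsto\zeta z$. After $z$ is replaced by a power of $z$, Theorem~\ref{thm:dilates} contains the statement just quoted, without the condition on conjugates.

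Our main tool is a finite set, the support of a system, which moves under dilations and cannot grow under algebraic extensions. Its ingredients are known. Singular orbits were studied by van Hoeij \cite{vH} and Herrad\'on Cueto \cite{HC}, and Stokes directions by Sauloy \cite{Sa}; see \cite{BP} for the Riemann--Hilbert correspondence when $|q|\ne1$. The description of solutions by orbits follows Andr\'e \cite{An}. The group theory behind Theorem~\ref{thm:criterion} is the Goursat--Kolchin--Ribet method \cite[\S1.8]{Ka}, combined with the use of extension classes as in \cite{Be,Ha}. The finite Fourier transform in that theorem comes from \cite{AOT}.

Section~\ref{sec:defs} fixes the notation and defines $\Delta$. In Section~\ref{sec:PV}, we introduce supports, classify the systems with empty support, and show that systems with disjoint supports are independent. The three theorems are proved in Section~\ref{sec:app}, together with examples.

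\section{Basic definitions}\label{sec:defs}

\subsection{Difference modules}

Let $K=\C(z)$. We write $f^\alpha(z)=f(\alpha z)$ for $\alpha\in\C^*$, and $\sigma(f)(z)=f(qz)$. The group $\mu_t$ of $t$th roots of unity embeds into $E$. Let $\F$ be either $\C((z))$ or the field of meromorphic functions on $\C^*$, and let $\kk=\F^\sigma$. The powers of $z$ are eigenvectors of $\sigma$ with distinct eigenvalues, so $z$ is transcendental over $\kk$.

A \emph{module} is a finite-dimensional $K$-vector space with a $\sigma$-semilinear bijection $\Phi$. The module with matrix $A$ is $K^n$ with $\Phi(v)=A^{-1}\sigma(v)$. A morphism from it to the module with matrix $A'$ is a matrix $T$ over $K$ with $\sigma(T)A=A'T$. Let $\gen M$ be the category of subquotients of direct sums of tensor products of copies of $M$ and of its dual. We use the following facts \cite[Chapter~1]{PS}.
\begin{itemize}
\item The module $M$ has a $\sigma$-simple Picard--Vessiot ring $R=K[Y,1/\det Y]$ and a Galois group $G_M\subset\GL_n(\C)$. The variety $Z=\Spec R\subset\GL_{n,K}$ is a right $G_M$-torsor.
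\item Taking solutions in $R$ is a tensor equivalence $\omega$ between $\gen M$ and the representations of $G_M$. For $P\in\gen M$, the group $G_P$ is the image of $G_M$ in $\GL(\omega P)$, and $\gen P$ consists of the objects on which the kernel of $G_M\to G_P$ acts trivially.
\item The Galois group $\widehat G_M$ over $\C((z))$ is a closed subgroup of $G_M$, defined up to conjugacy, and extension of scalars corresponds to restriction of representations. The same holds over $\C((1/z))$.
\end{itemize}

Let $\ad M\subset\End M$ be the module corresponding to the adjoint representation $\Lie G_M$. Let $M^\alpha$ be the module with matrix $A^\alpha$. The functor $M\mapsto M^\alpha$ is a $\C$-linear tensor equivalence, and all fiber functors on $\gen M$ over $\C$ are isomorphic. Hence $G_{M^\alpha}\cong G_M$ compatibly with this functor. In particular, $\ad(M^\alpha)\cong(\ad M)^\alpha$. For the module $M$ of \eqref{eq:sys}, we put
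$$M[t]=\bigoplus_{\zeta\in\mu_t}M^\zeta,\qquad\delta(t)=\dim G_{M[t]}.$$

\begin{definition}
A module $P$ is \emph{dominated} by $P'$ if $G_{P\oplus P'}\to G_{P'}$ has finite kernel.
\end{definition}
For example, every object of $\gen{P'}$ is dominated by $P'$.

\subsection{Solutions and orbits}

\begin{lemma}\label{lem:orbit}
Let $M=M_1\oplus\ldots\oplus M_r$ and $G=G_M$, and let $y_i$ be a solution of $M_i$ with entries in $\F$. There exist an algebraic extension $\kk'$ of $\kk$ and vectors $v_i\in\omega(M_i)\otimes\kk'$ with the following properties.
\begin{enumerate}
\item Over an algebraic closure of $\kk'(z)$, the variety defined by the relations of $y=(y_1,\ldots,y_r)$ over $\kk'(z)$ is the closure of $XGv$, where $v=(v_1,\ldots,v_r)$ and $X$ is an invertible block diagonal matrix. In particular, the entries of any subfamily $(y_i)_{i\in I}$ have transcendence degree $\dim G\cdot(v_i)_{i\in I}$ over $\kk(z)$.
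\item If the entries of $y_i$ are linearly independent over $K$, then $v_i\notin W\otimes\kk'$ for every proper subrepresentation $W$ of $\omega(M_i)$.
\item If $\F=\C((z))$, then $\kk'=\C$ and $\widehat G_M$ fixes $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $Y$ block diagonal. Let $\Omega$ be the quotient of $\F\otimes_KR$ by a maximal $\sigma$-ideal. It is $\sigma$-simple and finitely generated over $\F$, so $\kk'=\Omega^\sigma$ is an algebraic field extension of $\kk$ \cite[\S2.2]{OW}. The vector $v=Y^{-1}y$ has entries in $\kk'$.

The ring $R\otimes_\C\kk'$ is $\sigma$-simple \cite[\S2.1]{OW}. So is its localization $R\otimes_K\kk'(z)$, which therefore embeds into $\Omega$. Thus $\kk'(z)[y]$ is the coordinate ring of the closure of $Zv$. Over an algebraic closure, $Z=XG$ for any point $X$ of $Z$. This gives (1).

If $v_i\in W\otimes\kk'$, then $y_i\in P\otimes_K\Omega$, where $P\subset M_i$ corresponds to $W$. A $K$-linear form vanishing on $P$ then vanishes on $y_i$, which gives (2). In case (3), $\Omega$ is the Picard--Vessiot ring over $\C((z))$. Its automorphisms $Y\mapsto Yg$, $g\in\widehat G_M$, fix $y=Yv$. Hence $gv=v$.
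\end{proof}

Apply (1) to all columns of all dilates of a fundamental matrix with entries in $\F$. The resulting vector has trivial stabilizer, so our two definitions of $\delta(t)$ agree.

\subsection{Singular points and Stokes directions}\label{sec:local}

For $\xi\in\C^*$, let $\OO_\xi\subset K$ be the local ring at $\xi$. For a module $P$ with matrix $A$, put
$$A_j(z)=A(q^{j-1}z)\,A(q^{j-2}z)\cdots A(q^{-j}z).$$
\begin{definition}
The class of $\xi$ in $E$ is a \emph{singular point} of $P$ if $A_j\notin\GL_n(\OO_\xi)$ for large $j$. The set of singular points is denoted by $\Sing P$.
\end{definition}
An invertible rational matrix is regular and invertible at $q^i\xi$ for large $|i|$. So the condition is independent of large $j$, of the representative $\xi$, and of the basis of $P$.

We recall the formal classification, which holds for every $q$ that is not a root of unity (see \cite{Pr,SV}, \cite[\S1]{PR}, and \cite[\S\S2--3]{DV}). Fix compatible roots $q^{1/m}$, and let $\sigma(w)=q^{1/m}w$ when $w^m=z$. A module over $\C((z))$ has a canonical direct sum decomposition indexed by \emph{slopes} in $\Q$. Morphisms respect it, and slopes add under tensor products. The summand of slope $e/m$ has a matrix $w^eC$ over $\C((w))$, with $C$ constant.

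If $m$ is a common denominator of the slopes, the monomials $cw^e$, with $c$ an eigenvalue of $C$ taken modulo $q^{\Z/m}$, are called the \emph{exponents}. They are the composition factors over $\C((w))$. For a scalar equation, they are given by the edges of the Newton polygon and the roots of their characteristic polynomials. Everything applies equally at $\infty$, where we still write exponents as $cw^e$ with $w^m=z$.

Let $m_0$ and $m_\infty$ be the least common denominators of the slopes of \eqref{eq:sys} at $0$ and at $\infty$. The modules with slopes in $\frac1{m_0}\Z$ at $0$ and in $\frac1{m_\infty}\Z$ at $\infty$ form a class closed under sums, tensor products, duals, subquotients, and dilations. Directions and supports will only be taken in this class. With $m=m_0$, let
$$\Dir_0P=\bigl\{\eta^m \bmod q^\Z\ \big|\ c\eta^e\in q^{\Z/m}\text{ for an exponent $cw^e$ of $P$ at $0$ with }e\ne0\bigr\}.$$
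This is a finite subset of $E$, and it is empty if and only if all slopes of $P$ at $0$ vanish. Define $\Dir_\infty P$ in the same way, with $m=m_\infty$.

\begin{definition}
Let $M$ be the module of \eqref{eq:sys}. Let $S_*\subset E$ be the set of classes of the poles of $A$ and $A^{-1}$ in $\C^*$, and let
$$S_0=\Dir_0(\End M),\qquad S_\infty=\Dir_\infty(\End M).$$
The set $\Delta$ consists of $1$ and of all $x/x'$ of finite order in $E$, with $x$ and $x'$ in the same one of these three sets.
\end{definition}
The exponents of $\End M$ are the ratios of the exponents of $M$. So $\Delta$ is obtained directly from the equation.

\section{Picard--Vessiot theory and supports}\label{sec:PV}

\subsection{Support of a module}

\begin{lemma}\label{lem:isogeny}
If $P$ is dominated by $P'$, then $\Sing P\subset\Sing P'$.
\end{lemma}
\begin{proof}
Let $A$ be a block diagonal matrix of $P\oplus P'$, with Galois group $G$ and torsor $Z$ consisting of block diagonal matrices. Let $\sigma^jZ$ be obtained by applying $\sigma^j$ to the equations of $Z$. It is again a right $G$-torsor. Since $\sigma(Y)=AY$, we have $\sigma Z=A\cdot Z$. Hence
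$$\sigma^jZ=A_j\cdot\sigma^{-j}Z.$$
A point of $Z$ over $\overline K$ is an invertible matrix of algebraic functions. So $Z$ has a point in $\GL_n(\C[[z-\xi']])$ for all but finitely many $\xi'\in\C$.

Fix $\xi\in\C^*$ and put $\widehat\OO=\C[[z-\xi]]$. Taking $\xi'=q^{\pm j}\xi$ with $j$ large, we obtain points $X_\pm\in\GL_n(\widehat\OO)$ of $\sigma^{\pm j}Z$. Then
$$g=X_+^{-1}A_jX_-\in G\bigl(\C((z-\xi))\bigr).$$
Suppose that $\xi$ is not singular for $P'$. Then the image of $g$ in $G_{P'}$ lies in $G_{P'}(\widehat\OO)$. The ring $\C[G]$ is integral over $\C[G_{P'}]$, and $\widehat\OO$ is integrally closed. Hence $g\in G(\widehat\OO)$ and $A_j\in\GL_n(\widehat\OO)$. So $\xi$ is not singular for $P$.
\end{proof}

\begin{definition}
The \emph{support} of $P$ is the finite subset
$$\Supp P=\Sing P\ \sqcup\ \Dir_0(\ad P)\ \sqcup\ \Dir_\infty(\ad P)$$
of the disjoint union of three copies of $E$.
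\end{definition}

\begin{proposition}\label{prop:supp}
Supports have the following properties.
\begin{enumerate}
\item $\Supp P^\alpha=\alpha^{-1}\Supp P$.
\item If $P$ is dominated by $P'$, then $\Supp P\subset\Supp P'$.
\item $\Supp(P\oplus P')=\Supp P\cup\Supp P'$.
\item If $M$ is the module of \eqref{eq:sys} and $P\in\gen M$, then $\Supp P\subset S_*\sqcup S_0\sqcup S_\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statement (1) is clear for singular points. For directions, it holds because dilation by $\alpha=\beta^m$ replaces an exponent $cw^e$ by $c(\beta w)^e$. In (2), we have $\ad(P\oplus P')\cong\ad P'$. So $\ad P$ is a quotient of $\ad P'$, and its exponents are among those of $\ad P'$. Lemma~\ref{lem:isogeny} handles the singular points. Statement (3) follows from (2) and the inclusion $\ad(P\oplus P')\subset\ad P\oplus\ad P'$. Statement (4) follows from (2) and $\ad M\subset\End M$.
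\end{proof}

\subsection{Modules with empty support}

\begin{lemma}\label{lem:const}
If $\Sing P=\varnothing$, then $P$ has a matrix in $\GL_n(\C[z,1/z])$. If, in addition, all slopes of $P$ at $0$ and at $\infty$ vanish, then $P$ has a constant matrix.
\end{lemma}
\begin{proof}
Let $A$ be a matrix of $P$. For $\xi\in\C^*$, the lattice
$$\Lambda_\xi=A(q^{-1}z)\cdots A(q^{-j}z)\,\OO_\xi^n$$
is independent of large $j$, and $\sigma(\Lambda_{q\xi})=A\Lambda_\xi$. We have $\Lambda_\xi=\OO_\xi^n$ if $q^\Z\xi$ contains no pole of $A^{\pm1}$. On each of the finitely many other orbits $q^\Z\xi_0$, this equality holds at $q^i\xi_0$ for $i\ll0$. It also holds for $i\gg0$, because $\xi_0$ is not singular. So it fails at only finitely many points, and $\Lambda=\bigcap_\xi\Lambda_\xi$ is a free $\C[z,1/z]$-module of rank $n$ with $\Phi(\Lambda)=\Lambda$. This proves the first statement.

If the slopes vanish, there are lattices $\Lambda_0\subset P\otimes\C((z))$ and $\Lambda_\infty\subset P\otimes\C((1/z))$ that $\Phi$ maps onto themselves. The $\Phi$-stable space
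$$W=\Lambda\cap\Lambda_0\cap z^j\Lambda_\infty$$
is the space of global sections of the $j$th twist of a vector bundle on $\mathbb P^1$. It has finite dimension over $\C$, and it spans $P$ over $K$ for large $j$. Multiply each generalized eigenspace of $\Phi$ on $W$ by a suitable power of $z$, and replace $W$ by the sum of the results. Then distinct eigenvalues of $\Phi$ on $W$ are distinct modulo $q^\Z$.

It remains to show that $K\otimes_\C W\to P$ is injective. A simple submodule of the kernel is a composition factor of $K\otimes W$. So it is spanned by a vector $u$ with $\Phi(u)=cu$, where $c$ is an eigenvalue of $\Phi$ on $W$. Expanding $u=\sum z^i\otimes u_i$ gives $q^i\Phi(u_i)=cu_i$. Hence $u=1\otimes u_0$. Its image in $P$ is $u_0\ne0$, a contradiction.
\end{proof}

\begin{definition}\label{def:theta}
A module is \emph{of theta type} if, for some $m$, it has over $\C(w)$, $w^m=z$, a block diagonal matrix with blocks $w^{e_i}C_i$, where the $C_i$ are constant.
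\end{definition}
For $|q|\ne1$, such a system is solved by theta functions of $w$ and their logarithmic derivatives.

\begin{proposition}\label{prop:theta}
The following statements are equivalent:
\begin{enumerate}
\item $\Supp P=\varnothing$;
\item $P$ is of theta type;
\item $P^\zeta$ is dominated by $P$ for every root of unity $\zeta$.
\end{enumerate}
If they hold, then every solution of $P$ over $\C((z))$ is rational, and $\widehat G_P=G_P$.
\end{proposition}
\begin{proof}
Comparing coefficients shows that a solution of $\sigma(y)=w^eCy$ over $\C((w))$ is zero if $e\ne0$, and is a Laurent polynomial if $e=0$. Since $\C(w)\cap\C((z))=K$, the Laurent series solutions of a module of theta type are rational.

(1)$\Rightarrow$(2). By Lemmas~\ref{lem:isogeny} and~\ref{lem:const}, $\ad P$ has a constant matrix. Its solutions over $\C((z))$ are therefore rational, that is,
$$(\Lie G_P)^{\widehat G_P}=(\Lie G_P)^{G_P}.$$
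The slope decomposition at $0$ is functorial and compatible with tensor products. So it defines a central homomorphism $\Gm\to\widehat G_P$ whose weights are $m_0$ times the slopes. Its derivative is an element of $\Lie G_P$ fixed by $\widehat G_P$, and hence by $G_P$. The eigenspaces of this element decompose $P$ over $K$ into summands with one slope at $0$. These summands have empty support, and we repeat the argument at $\infty$.

We may thus assume that $P$ has one slope at $0$ and one slope at $\infty$. Take a matrix $A\in\GL_n(\C[z,1/z])$ of $P$. Then $\det A=cz^e$, so both slopes equal $e/n$. Now apply Lemma~\ref{lem:const} to $w^{-e}A(w^n)$ over $\C(w)$, with $q^{1/n}$ in place of $q$.

(2)$\Rightarrow$(3). Regard $K'=\C(w)$ as a module over $K$. Its Galois group is finite. The blocks give a decomposition $P\otimes K'=\bigoplus P_i$ of modules over $K$. Let $\eta^m=\zeta$, and let $L_i$ be the rank one module with matrix $\eta^{e_i}$, whose Galois group is also finite. Substituting $\eta w$ for $w$ gives
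$$P^\zeta\otimes K'\cong\bigoplus P_i\otimes L_i.$$
The identity component of the Galois group of the sum of all these modules acts trivially on $\omega(K')$ and on each $\omega(L_i)$. If one of its elements acts trivially on $\omega(P)$, then it acts trivially on each $\omega(P_i)$, and hence on $\omega(P^\zeta)$. This proves (3).

(3)$\Rightarrow$(1). By Proposition~\ref{prop:supp}, the finite set $\Supp P$ is stable under all roots of unity. So it is empty.

Finally, assume (1)--(3). By Chevalley's theorem, $\widehat G_P$ is the stabilizer in $G_P$ of a line in $\omega(P')$ for some $P'\in\gen P$. The module $P'$ has empty support, so it is of theta type. The line corresponds to a rank one submodule of $P'\otimes\C((z))$, with a matrix $cz^e$. If $A'$ is a matrix of $P'$, this submodule is spanned by a Laurent series solution of the system with matrix $c^{-1}z^{-e}A'$. That system is of theta type, so the solution is rational. Hence the line is stable under $G_P$.
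\end{proof}

\subsection{Modules with disjoint supports}

By Propositions~\ref{prop:supp} and~\ref{prop:theta}, sums of modules of theta type are of theta type, and so are all objects of the categories that they generate. Choose $\Theta\in\gen M$ of theta type such that
$$N_M=\ker(G_M\to G_\Theta)$$
is minimal. We call $\Theta$ a \emph{theta part} of $M$. An object of $\gen M$ is of theta type if and only if $N_M$ acts trivially on it. For $P\in\gen M$, the image of $N_M$ in $G_P$ is $N_P$, because these two closed normal subgroups act trivially on the same representations.

\begin{theorem}\label{thm:disjoint}
Let $M_1,\ldots,M_r$ have pairwise disjoint supports and theta parts $\Theta_1,\ldots,\Theta_r$. Let $M=\bigoplus M_i$.
\begin{enumerate}
\item We have $N_M=\prod N_{M_i}$, and $G_M$ is the preimage of $G_{\Theta_1\oplus\ldots\oplus\Theta_r}$ in $\prod G_{M_i}$.
\item If $y_i$ is a solution of $M_i$ over $\C((z))$, then
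$$K[y_1,\ldots,y_r]\cong K[y_1]\otimes_K\ldots\otimes_KK[y_r].$$
\end{enumerate}
\end{theorem}
\begin{proof}
By induction, it suffices to prove the first equality for $r=2$. Let $\Theta$ be a theta part of $M$, and let $H_i\subset N_M$ be the kernel of $G_M\to G_{M_i\oplus\Theta}$. A faithful representation of $G_M/H_1H_2$ corresponds to a module lying in both $\gen{M_1\oplus\Theta}$ and $\gen{M_2\oplus\Theta}$. Its support is contained in $\Supp M_1\cap\Supp M_2=\varnothing$, so it is of theta type. Hence $N_M=H_1H_2$. Now $H_1\subset1\times G_{M_2}$ and $H_2\subset G_{M_1}\times1$, and $N_M$ projects onto each $N_{M_i}$. Therefore $N_M=N_{M_1}\times N_{M_2}$.

It follows that $G_M$ contains the kernel of $\prod G_{M_i}\to\prod G_{\Theta_i}$. Its image under this map is $G_{\Theta_1\oplus\ldots\oplus\Theta_r}$, which proves (1).

The group $\widehat G_M$ maps onto $\widehat G_\Theta$, which equals $G_\Theta$ by Proposition~\ref{prop:theta}. So $G_M=N_M\widehat G_M$. With $v$ as in Lemma~\ref{lem:orbit}, we obtain
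$$G_Mv=N_Mv=N_{M_1}v_1\times\ldots\times N_{M_r}v_r.$$
By Lemma~\ref{lem:orbit}(1), the variety of $(y_1,\ldots,y_r)$ is the product of the varieties of the $y_i$. In characteristic zero this product is reduced, and (2) follows.
\end{proof}

\section{Applications}\label{sec:app}

From now on, $M$ is the module of \eqref{eq:sys}. We begin with one solution, then compare different values of $t$, and end with the criterion for a given $t$.

\subsection{Dilates of one solution}

Let $f$ be an entry of a solution $y\in\F^n$ of \eqref{eq:sys}. Let $M_f$ be the module given by the companion matrix of the linear homogeneous equation of least order satisfied by $f$ over $K$. It has the solution $u=(f,\sigma f,\ldots)$, whose entries are linearly independent over $K$. The $K$-span of the entries of $y$ is a quotient of the dual of $M$. It contains the span of the entries of $u$, which is the dual of $M_f$. Hence $M_f\in\gen M$.

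\begin{theorem}\label{thm:dilates}
Let $f$ be as above, and let $s$ be the largest of $|S_*|$, $|S_0|$, $|S_\infty|$.
\begin{enumerate}
\item If $M_f$ is of theta type, then the $f(\zeta z)$, with $\zeta$ running over all roots of unity, have finite transcendence degree over $\kk(z)$. If $f\in\C((z))$, this case occurs only for $f\in\C(z)$.
\item If $M_f$ is not of theta type, then $f(\alpha_1z),\ldots,f(\alpha_rz)$ are algebraically independent over $\kk(z)$ for all $\alpha_1,\ldots,\alpha_r\in\C^*$ such that the class of $\alpha_i/\alpha_j$ is not in $\Delta$ for $i\ne j$. If the $\alpha_i$ are only assumed distinct modulo $q^\Z$, the transcendence degree is at least $r/s$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), Proposition~\ref{prop:theta}(3) gives $\dim G_{M_f[t]}=\dim G_{M_f}$ for all $t$. By Lemma~\ref{lem:orbit}, this number bounds the transcendence degree. The statement on Laurent series is part of Proposition~\ref{prop:theta}.

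For (2), we first show that, if $f^\alpha$ is algebraic over $\kk(z)(f^{\beta_1},\ldots,f^{\beta_l})$ with $l\geqslant0$, then
\begin{equation}\label{eq:cover}
\alpha^{-1}\Supp M_f\subset\bigcup_{j=1}^l\beta_j^{-1}\Supp M_f.
\end{equation}
Applying powers of $\sigma$, we see that all entries of $u^\alpha$ are algebraic over the field generated over $\kk(z)$ by the entries of the $u^{\beta_j}$. Apply Lemma~\ref{lem:orbit} to $M_1=M_f^\alpha$ and $M_2=\bigoplus M_f^{\beta_j}$. It gives $\dim G\cdot(v_1,v_2)=\dim G\cdot v_2$, so the identity component of the stabilizer of $v_2$ fixes $v_1$.

Let $J$ be the identity component of the kernel of $G\to G_{M_2}$. Then $v_1\in\omega(M_1)^J\otimes\kk'$. Since $J$ is normal, $\omega(M_1)^J$ is a subrepresentation, and it equals $\omega(M_1)$ by Lemma~\ref{lem:orbit}(2). Hence $J=1$, and $M_1$ is dominated by $M_2$. Proposition~\ref{prop:supp} now gives \eqref{eq:cover}.

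By Proposition~\ref{prop:theta}, one of the three parts of $\Supp M_f$ is a non-empty set $S\subset E$. It is contained in $S_*$, $S_0$, or $S_\infty$. We use the leading term argument familiar from group rings. Choose a total group order on the torsion-free abelian group $E/E_{\mathrm{tors}}$, and let $\nu$ be the projection of $E$ onto it. Let $S'\subset S$ be the set of points at which $\nu$ is maximal. Number the $\alpha_i$ so that
$$\nu(\alpha_1^{-1})\leqslant\ldots\leqslant\nu(\alpha_r^{-1}).$$
Suppose that $\alpha_i^{-1}x=\alpha_j^{-1}x'$ with $j<i$, $x\in S'$, and $x'\in S$. Comparing values of $\nu$ gives $\nu(x)=\nu(x')$. Hence
\begin{equation}\label{eq:top}
x'\in S'\quad\text{and}\quad\alpha_i/\alpha_j=x/x'\in\Delta.
\end{equation}
Call the index $i$ \emph{new} if $\alpha_i^{-1}S'$ is not contained in $\bigcup_{j<i}\alpha_j^{-1}S'$. By \eqref{eq:top}, it is then not contained in $\bigcup_{j<i}\alpha_j^{-1}S$ either. By \eqref{eq:cover}, $f^{\alpha_i}$ is transcendental over $\kk(z)(f^{\alpha_1},\ldots,f^{\alpha_{i-1}})$ for every new $i$.

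If no ratio $\alpha_i/\alpha_j$ lies in $\Delta$, then every index is new by \eqref{eq:top}. If the $\alpha_i$ are distinct in $E$, then $\bigcup_i\alpha_i^{-1}S'$ has at least $r$ points. Each new index contributes at most $s$ of them, so there are at least $r/s$ new indices.
\end{proof}

For $n=1$ and $\alpha_i=\zeta^i$, the condition on the ratios is that of \cite[Corollary~4.10]{AOT}. In any order, we obtain the following.

\begin{corollary}
If $M_f$ is not of theta type, then $f(z),f(\zeta z),\ldots,f(\zeta^{t-1}z)$ are algebraically independent over $\kk(z)$ for every primitive $t$th root of unity $\zeta$ with $\mu_t\cap\Delta=\{1\}$. This includes all but finitely many primes $t$. If $M_f$ is of theta type, they are dependent for all large $t$.
\end{corollary}

\begin{example}
Write $(a;q)_j=(1-a)(1-aq)\cdots(1-aq^{j-1})$. The Rogers--Ramanujan series
$$f(z)=\sum_{j\geqslant0}\frac{q^{j^2}z^j}{(q;q)_j}$$
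satisfies $f(z)=f(qz)+qz\,f(q^2z)$. Comparing degrees shows that it is not rational. Here $S_*=\varnothing$. The exponents at $0$ are $1$ and $-1/z$, so $S_0=\{-1\}$. There is one slope at $\infty$, so $S_\infty=\varnothing$. Thus $\Delta=\{1\}$, and dilates of $f$ by numbers distinct modulo $q^\Z$ are algebraically independent over $\C(z)$.
\end{example}

\begin{example}
Let $a_i,b_i\in\C^*$, with no $b_i$ in $q^{\Z_{\leqslant0}}$. The series
$$f(z)=\sum_{j\geqslant0}\frac{(a_1;q)_j\cdots(a_n;q)_j}{(q;q)_j(b_1;q)_j\cdots(b_{n-1};q)_j}\,z^j$$
is annihilated by $(1-\sigma)\prod(1-b_i\sigma/q)-z\prod(1-a_i\sigma)$. All slopes vanish, and $S_*\subset\{1,x\}$ with $x=\prod b_i/\prod a_i$. Suppose that $f$ is not rational and that $x$ is either trivial or of infinite order in $E$. Then, again, dilates of $f$ by numbers distinct modulo $q^\Z$ are algebraically independent.
\end{example}

\begin{example}
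The bound $r/s$ is attained. Indeed, the power series with $f(0)=1$ and $f(qz)=(1-z^s)f(z)$ is not rational and is invariant under $\mu_s$. Also, the Stokes directions cannot be left out of $\Delta$. The power series with $f(z)=1+z^tf(qz)$ is not rational and is invariant under $\mu_t$, although $S_*=\varnothing$ for the system satisfied by $(f,1)$.
\end{example}

\subsection{Dependence on the period}

Let $\vartheta(d)$ be the dimension of the Galois group of a theta part of $M[d]$.

\begin{theorem}\label{thm:allt}
Let $t\geqslant1$, and let $\mu_d$ be the group generated by $\mu_t\cap\Delta$.
\begin{enumerate}
\item We have $\delta(t)=\vartheta(d)+\frac td\bigl(\delta(d)-\vartheta(d)\bigr)$.
\item Let $y$ be a solution of \eqref{eq:sys} over $\C((z))$, or a subfamily of its entries. The ideal of algebraic relations over $\C(z)$ among the $y(\zeta z)$, $\zeta\in\mu_t$, is generated by the dilates of the relations among the $y(\zeta z)$, $\zeta\in\mu_d$. In particular, the transcendence degree of the first family is $t/d$ times that of the second.
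\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma$ run over representatives of $\mu_t/\mu_d$, so that $M[t]=\bigoplus_\gamma M[d]^\gamma$. Suppose that the supports of $M^\zeta$ and $M^{\zeta'}$ meet, with $\zeta,\zeta'\in\mu_t$. Then $\zeta/\zeta'\in\mu_t\cap\Delta\subset\mu_d$ by Proposition~\ref{prop:supp}. So the modules $M[d]^\gamma$ have pairwise disjoint supports, and Theorem~\ref{thm:disjoint}(2) gives (2).

Let $\Theta$ be a theta part of $M[d]$. Then $\Theta^\gamma$ is a theta part of $M[d]^\gamma$. By Theorem~\ref{thm:disjoint}(1), there is an exact sequence
$$1\longrightarrow\bigl(N_{M[d]}\bigr)^{t/d}\longrightarrow G_{M[t]}\longrightarrow G_{\bigoplus_\gamma\Theta^\gamma}\longrightarrow1.$$
The group on the right has dimension $\vartheta(d)$ by Proposition~\ref{prop:theta}(3), and $\dim N_{M[d]}=\delta(d)-\vartheta(d)$.
\end{proof}

For the equation $y(qz)=-qz\,y(z)$ of Jacobi's theta function, we have $d=1$ and $\vartheta(1)=\delta(1)=1$. So $\delta(t)=1$ for all $t$, in agreement with the relations listed in \cite[\S4.3]{AOT}.

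\subsection{General characterization in arbitrary order}

Let $\ell\geqslant1$. For a module $P$ with matrix $A$, let $\widetilde P$ be the module with matrix
$$A(q^{\ell-1}z^\ell)\cdots A(qz^\ell)\,A(z^\ell).$$
This is the system satisfied by $y(z^\ell)$. The functor $P\mapsto\widetilde P$ is an exact tensor functor, so it identifies $G_{\widetilde P}$ with a closed subgroup of $G_P$. The next lemma is standard.

\begin{lemma}\label{lem:connected}
The subgroup $G_{\widetilde P}$ has finite index in $G_P$. For a suitable $\ell$, it is the identity component $G_P^\circ$.
\end{lemma}
\begin{proof}
Let $\iota\colon K\to K$ send $z$ to $z^\ell$, so that $\sigma\iota=\iota\sigma^\ell$. Let $R$ be the Picard--Vessiot ring of $P$. That of $\widetilde P$ is a quotient of $R\otimes_{K,\iota}K$. It is finite over its subring $R/I$, where $I$ is a proper $\sigma^\ell$-ideal. The $\sigma$-ideal $\bigcap_{i<\ell}\sigma^i(I)$ is zero, so $\dim R/I=\dim R$. Hence the two groups have the same dimension.

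Now let $P'\in\gen P$ have Galois group $G_P/G_P^\circ$. Its Picard--Vessiot ring is a product of finite extensions of $K$. Take one of them. It is stable under some $\sigma^j$ with $j\geqslant1$, so its finite set of branch points is stable under multiplication by $q^j$. It is therefore $K(z^{1/e})$ for some $e$, and $\sigma^{je}(z^{1/e})=q^jz^{1/e}$. For $\ell=je$, the map $\iota$ extends to this field by $z^{1/e}\mapsto z^j$, still with $\sigma\iota=\iota\sigma^\ell$. So $\widetilde{P'}$ has a rational fundamental matrix, and $G_{\widetilde P}\subset G_P^\circ$.
\end{proof}

Let $G=G_M$, and let $U$ be its unipotent radical. We attach three pieces of data to \eqref{eq:sys}. None of them depends on $t$, and any of them may be empty.
\begin{itemize}
\item Fix $\ell$ with $G_{\widetilde M}=G^\circ$, taking $\ell=1$ if $G$ is connected. Let $a_1,\ldots,a_\rho\in K^*$ be matrices of the rank one objects of $\gen{\widetilde M}$ that correspond to a basis of the character group of $G^\circ$.
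\item Let $Q$ be a matrix of the module $\mathfrak s$ that corresponds to the quotient of $\Lie G$ by its solvable radical.
\item Let $V=U/[U,U]$, a semisimple representation of $G$. Choose a Levi decomposition $G=U\rtimes G'$. The map sending $ug'$ to the class of $u$ is a cocycle $G\to V$, so it defines an extension of the trivial representation by $V$. Let
$\left(\begin{smallmatrix}B&b\\0&1\end{smallmatrix}\right)$
be a matrix of the corresponding module.
\end{itemize}
Write
$$a_i=\lambda_i\,z^{\tau_i}\prod_{\xi\in\C^*}(1-z/\xi)^{s_{i,\xi}},$$
and let $\ord_x(a_i)$ be the sum of the $s_{i,\xi}$ over all $\xi$ in the class $x\in E$. Let $\eta$ be a primitive $\ell t$th root of unity and $\zeta=\eta^\ell$. For $0\leqslant k<\ell t$, define a matrix with $\rho$ rows and finitely many non-zero columns by
$$D_k=\Bigl(\ \sum_{j=0}^{\ell t-1}\eta^{kj}\ord_{\eta^jx}(a_i)\Bigr)_{1\leqslant i\leqslant\rho,\ x\in E}.$$
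To the $i$th row of $D_0$, we append $\tau_i$ and the coordinates of $\lambda_i$ in a basis of the $\Q$-span of $\lambda_1,\ldots,\lambda_\rho$ in $E\otimes_\Z\Q$.

\begin{theorem}\label{thm:criterion}
We have $\delta(t)=t\cdot\delta(1)$ if and only if the following three conditions hold.
\begin{enumerate}
\item $\sum_k\rank D_k=t\rho$. For $\ell=1$, this says that every $D_k$ has rank $\rho$.
\item For $0<j<t$, the equation $T(qz)\,Q(\zeta^jz)=Q(z)\,T(z)$ has no non-zero rational matrix solution $T$.
\item There are no rational matrices $T_0,\ldots,T_{t-1}$, not all zero, and rational vector $h$ with
$$T_j(qz)\,B(\zeta^jz)=B(z)\,T_j(z)\ \text{ for all }j,\qquad\sum_{j=0}^{t-1}T_j(qz)\,b(\zeta^jz)=h(qz)-B(z)\,h(z).$$
\end{enumerate}
Moreover, if \eqref{eq:sys} is completely reducible, then
$$\delta(t)=\sum_k\rank D_k+\sum_P\dim_KP,$$
where $P$ runs over the isomorphism classes of simple summands of $\mathfrak s\oplus\mathfrak s^\zeta\oplus\ldots\oplus\mathfrak s^{\zeta^{t-1}}$.
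\end{theorem}
\begin{proof}
Let $G_j\cong G$ be the Galois group of $M^{\zeta^j}$, with unipotent radical $U_j$. The group $H=G_{M[t]}\subset\prod G_j$ projects onto each factor. So its unipotent radical is $U_H=H\cap\prod U_j$, and $H/U_H$ embeds into $\prod G_j/U_j$. Split the reductive Lie algebras into center and derived algebra:
$$\Lie(H/U_H)=\mathfrak z_H\oplus\mathfrak s_H,\qquad\Lie(G_j/U_j)=\mathfrak z_j\oplus\mathfrak s_j.$$
The projections are surjective, so
\begin{equation}\label{eq:three}
\mathfrak z_H\subset\bigoplus\mathfrak z_j,\qquad\mathfrak s_H\subset\bigoplus\mathfrak s_j,\qquad U_H\subset\prod U_j.
\end{equation}
We have $\delta(t)=\dim\mathfrak z_H+\dim\mathfrak s_H+\dim U_H$. Thus $\delta(t)=t\cdot\delta(1)$ if and only if all three inclusions in \eqref{eq:three} are equalities.

\smallskip
Consider the \textbf{center}. We have $(M^{\zeta^j})^\sim=\widetilde M^{\,\eta^j}$. By Lemma~\ref{lem:connected}, the Galois group of $\bigoplus_{j<t}\widetilde M^{\,\eta^j}$ is a subgroup of finite index in $H$, contained in $\prod G_j^\circ$. Its image in the maximal torus quotient of $\prod G_j^\circ$ has Lie algebra $\mathfrak z_H$. This image is the Galois group of the diagonal system with entries $a_i(\eta^jz)$, $0\leqslant j<t$. Its character group is the subgroup that these entries generate in
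$$\Pic=K^*/\{\sigma(g)/g\mid g\in K^*\}.$$
The matrix of $\widetilde M$ is invariant under $\mu_\ell$, so the subgroup generated by the $a_i$ is stable under $\mu_\ell$. Hence $\dim\mathfrak z_H$ is the dimension of the representation of $\mu_{\ell t}$ generated by the $a_i$ in $\Pic\otimes_\Z\C$. This is the sum, over all characters of $\mu_{\ell t}$, of the dimension of the span of the corresponding components of $a_1,\ldots,a_\rho$.

The elements $\sigma(g)/g$ form the group generated by $q$ and the functions $(1-qz/\xi)/(1-z/\xi)$. So $a\mapsto(\lambda,\tau,(\ord_xa)_x)$ identifies $\Pic$ with $E\times\Z\times\Z[E]$. Dilation by $\eta$ multiplies $\lambda$ by a root of unity and preserves $\tau$. It therefore acts trivially on the first two factors after tensoring with $\C$. On the third factor, $\ord_x(a^\eta)=\ord_{\eta x}(a)$. It follows that, up to rescaling of columns, the rows of $D_k$ are the components of the $a_i$ for the character $\eta\mapsto\eta^{-k}$. Hence
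$$\dim\mathfrak z_H=\sum_k\rank D_k.$$
Since $\dim\mathfrak z_j=\rho$, the first inclusion is an equality if and only if (1) holds.

\smallskip
Consider the \textbf{semisimple part}. As a representation of $H$, $\mathfrak s_H$ is the direct sum of its minimal $H$-stable ideals. These are simple. They are pairwise non-isomorphic, because each of them acts non-trivially on itself and trivially on the others. Now $\mathfrak s_H$ embeds into $\bigoplus\mathfrak s_j$ and maps onto every $\mathfrak s_j$. So it contains each simple constituent of $\bigoplus\mathfrak s_j$ exactly once, and
$$\dim\mathfrak s_H=\sum_P\dim_KP.$$
Each $\mathfrak s_j$ is also multiplicity free. Thus the second inclusion is an equality if and only if there is no non-zero morphism $\mathfrak s^{\zeta^j}\to\mathfrak s^{\zeta^i}$ with $i\ne j$. After dilation by $\zeta^{-i}$, this is condition (2).

If \eqref{eq:sys} is completely reducible, then $U=1$, so $U_H=1$. The formula for $\delta(t)$ follows.

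\smallskip
Consider the \textbf{unipotent radical}. Let $V_j=U_j/[U_j,U_j]$. A closed subgroup of a unipotent group that maps onto its abelianization is the whole group. So the third inclusion is strict if and only if the $H$-equivariant homomorphism
$$\pi\colon U_H\to\bigoplus V_j$$
is not surjective. The target is a semisimple representation of $H$. So this happens if and only if, for some $i$, a non-zero morphism $\varphi=(\varphi_j)\colon\bigoplus V_j\to V_i$ satisfies $\varphi\pi=0$.

Let $\varepsilon_j$ be the extension given by $B(\zeta^jz)$ and $b(\zeta^jz)$. Its cocycle restricts on $U_H$ to the $j$th component of $\pi$. So the cocycle of the extension $\sum_j(\varphi_j)_*\varepsilon_j$ restricts to $\varphi\pi$. If this extension splits, then $\varphi\pi=0$, because $U_H$ acts trivially on $V_i$. Conversely, if $\varphi\pi=0$, then the extension is a representation of the reductive group $H/U_H$, so it splits.

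The third inclusion is thus strict if and only if $\sum_j(\varphi_j)_*\varepsilon_j$ splits for some $i$ and some non-zero $\varphi$. Dilating by $\zeta^{-i}$, we may take $i=0$. The $\varphi_j$ are then matrices $T_j$ as in (3), and the extension is the system
$$y(qz)=B(z)\,y(z)+\sum_jT_j(qz)\,b(\zeta^jz).$$
It splits if and only if it has a rational solution $h$. So the third inclusion is an equality if and only if (3) holds.
\end{proof}

\begin{example}
Let $n=1$, $A=a$, and $G=\Gm$. Then $\ell=\rho=1$ and $a_1=a$, and conditions (2) and (3) are vacuous. The dilates of a non-zero solution are dependent if and only if one of the rows $D_k$ vanishes. The vanishing of $D_0$ requires, in addition to the condition on multiplicities, that $\tau_1=0$ and that $\lambda_1$ have finite order in $E$. These are the two cases of \cite[Theorem~4.9]{AOT}. The constant $\lambda$ used there differs from $\lambda_1$ by the factor $\prod(-\xi)^{s_{1,\xi}}$, which has finite order in $E$ when the condition on multiplicities holds.
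\end{example}

\begin{example}
Multiplicities of zeros and poles no longer suffice for $n=2$. For $c\in\C^*$, the series
$$f(z)=\sum_{j\geqslant1}\frac{1+c(-1)^j}{q^j-1}\,z^j\quad\text{satisfies}\quad f(qz)-f(z)=b(z):=\frac z{1-z}-\frac{cz}{1+z}.$$
The poles, their multiplicities, and the exponents do not depend on $c$. Here $G$ is the additive group and $B=1$, so the $T_j$ are constants. For $t=2$,
$$T_0\,b(z)+T_1\,b(-z)=(T_0+cT_1)\frac z{1-z}-(cT_0+T_1)\frac z{1+z}.$$
A function $h(qz)-h(z)$ never has exactly one pole in an orbit $q^\Z\xi$, $\xi\in\C^*$. So the sum has this form only if both coefficients vanish. By Theorem~\ref{thm:criterion}, $f(z)$ and $f(-z)$ are algebraically dependent if and only if $c=\pm1$.
\end{example}

\begin{remark}\label{rem:limit}
For a single series, the finitely many cases left by Theorem~\ref{thm:allt} contain the general problem of computing transcendence degrees of series solutions. Indeed, let $g_0,\ldots,g_{d-1}$ be any Laurent series satisfying linear $q^d$-difference equations, and put $f=\sum_jz^jg_j(z^d)$. Then $f$ satisfies a linear $q$-difference equation, and the $f(\zeta z)$, $\zeta\in\mu_d$, generate the same field over $\C(z)$ as the $g_j(z^d)$.
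\end{remark}

\end{document}
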